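\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Symo}{\operatorname{Sym}_0}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}

\title[A Short Proof of Rank Stabilization]{A Short Proof of Rank
Stabilization for Sparse Coordinate Completion of Unit-Norm Tight Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42C15, 05B35; Secondary 15A83, 14M99}
\keywords{unit-norm tight frames, coordinate completion, Rado matroid,
isotropic vectors, generic fiber dimension}

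\begin{document}

\begin{abstract}
We give a short proof of Li's theorem on the completion of unit-norm tight
frames whose incomplete columns each lack two entries. For frames of
$R\ge\binom{d+1}{2}-1$ vectors in dimension $d\ge4$, the theorem expresses
the generic Jacobian rank and the generic dimension of the set of
completions through the multigraph of missing pairs. We first attain the
predicted rank with isotropic columns, which can be rescaled freely, and
then deform these columns into a frame by the implicit function theorem.
The same argument covers every $R\ge4d-7$. Together with Li's lower bound
$2d-1$, it shows that the stabilization threshold grows linearly in $d$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Unit-norm tight frames are redundant analogues of orthonormal bases, valued
for their robustness to erasures \cite{CK}. They are cut out by quadratic
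equations, and the resulting varieties have been studied in
\cite{DS,Strawn,CMS,ORS}. This paper concerns the number of degrees of
freedom that remain when some entries of a generic frame are hidden.

Fix $d\ge4$ and $R\ge d+2$. The frame variety is
\[
X_{d,R}=\Bigl\{W=[w_1\ \cdots\ w_R]\in\C^{d\times R}:
WW^T=\tfrac Rd I_d,\ \ w_a^Tw_a=1\text{ for all }a\Bigr\}.
\]
Norms and orthogonality always refer to the bilinear form $x^Ty$. This
variety is irreducible (\cite[Theorem~3.3]{BFR}, based on
\cite[Theorem~1.4]{CMS}). A property of points of an irreducible variety is
\emph{generic} if it holds outside a proper Zariski-closed subset.

Bernstein, Farnsworth, and Rodriguez \cite{BFR} posed the completion problem
in terms of the algebraic matroid of the frame variety and solved it in
dimension three. Li \cite{Li} treated all $d\ge4$ when each incomplete
column lacks two entries and $R\ge N_d:=\binom{d+1}{2}-1$. Li's proof, the
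only one we know of, constructs a frame of length $N_d$ by matroid
partition, Hall's theorem, an induction over tournaments, and dominance
arguments on a determinantal variety. It then reaches larger lengths through
\cite[Remark~4.6]{BFR}. We replace these steps by a pigeonhole argument,
a linear dependence, and a perturbation.

We follow the notation of \cite{Li}. Let $\Sym(d)$ consist of the complex
symmetric $d\times d$ matrices and $\Symo(d)$ of those with trace zero. A
\emph{pattern} is a set $S\subseteq[R]$ together with a pair
$e_a\subset[d]$ of missing rows for each $a\in S$. Let $\pi_S$ delete these
entries, and let $Y_S$ be the Zariski closure of $\pi_S(X_{d,R})$. For
$T\subseteq S$, the pairs $e_a$ with $a\in T$ are the edges of a multigraph
on the vertex set $\bigcup_{a\in T}e_a$. If it has $v(T)$ vertices and
$c(T)$ components, put
\[
\rho_d(T)=\frac{v(T)(2d-v(T)+1)}2-c(T).
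\]
For $e=\{i,j\}$ with $i<j$, let $J_e=E_{ij}-E_{ji}$, where the $E_{ij}$ are
matrix units. With $[A,B]=AB-BA$, define
\[
L_e=\{[J_e,A]:A\in\Sym(d)\}\subseteq\Symo(d),\qquad
q_a(W)=[J_{e_a},w_aw_a^T]\in L_{e_a}.
\]
We use $q_a(W)$ for every $W\in\C^{d\times R}$, whether or not it is a frame.

\begin{theorem}[Rank stabilization and fiber dimension]\label{thm:main}
Let $d\ge4$ and $R\ge4d-7$, and let $S\subseteq[R]$ be a pattern. There is
a nonempty Zariski-open subset of $X_{d,R}$ on which, for all
$S'\subseteq S$ at once,
\[
\rank\{q_a(W):a\in S'\}=r_d(S'):=
\min_{T\subseteq S'}\bigl(|S'\setminus T|+\rho_d(T)\bigr).
\]
The dimension of the generic fiber of $\pi_S:X_{d,R}\to Y_S$ is
\[
\delta_d(S):=\max_{T\subseteq S}\bigl(|T|-\rho_d(T)\bigr).
\]
\end{theorem}

Since $N_d-(4d-7)=(d-3)(d-4)/2\ge0$, this contains
\cite[Theorem~1.1]{Li}. For $d\ge5$ it covers additional frame lengths.

The main task is to find one frame of the predicted rank. The rank of the
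$q_a$ does not change when columns are rescaled, and the equation
$\sum_a\gamma_aw_aw_a^T\in\C I_d$ is linear in the squared scale factors
$\gamma_a$. Unit vectors leave no freedom to choose these factors, but
\emph{isotropic} vectors, those with $w^Tw=0$, keep equal norms under every
rescaling. We therefore attain the rank with isotropic columns, solve a
linear equation, and perturb the common norm away from zero. Repeated
columns, supplied by the pigeonhole principle, give the linear equation
enough unknowns.

Geometrically, we work at the boundary of the projective frame variety of
Oeding, Robeva, and Sturmfels \cite[Section~2]{ORS}. Our use of repeated
columns is the classical description of a tangent line as a limit of
secants, familiar from the theory of border rank \cite{Landsberg}.

Besides irreducibility and the implicit function theorem, we quote two
standard results.
\begin{enumerate}[label=\textup{(\Alph*)}]
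\item\label{rado} \emph{Rado's theorem} \cite{Rado,Perfect}. Let
$(V_a)_{a\in S}$ be a finite family of subspaces of a finite-dimensional
vector space. The largest rank of a family of vectors $x_a\in V_a$ is
$\min_{T\subseteq S}\bigl(|S\setminus T|+\dim\sum_{a\in T}V_a\bigr)$.
\item\label{smooth} \emph{Generic smoothness}
\cite[Exercise~II.3.22 and Lemma~III.10.5]{Hartshorne}. For a dominant
morphism of irreducible complex varieties, the generic fiber has the same
dimension as the kernel of the differential at a generic point.
\end{enumerate}

Section~\ref{sec:jacobian} contains the linear algebra, and
Section~\ref{sec:realization} constructs the frame.
Section~\ref{sec:fibers} deduces Theorem~\ref{thm:main}, and
Section~\ref{sec:consequences} discusses the threshold.

\section{Jacobian ranks and the local subspaces}\label{sec:jacobian}

The three lemmas of this section are variants of
\cite[Lemmas~2.1--2.3]{Li}, and we prove them in full. Regularity criteria
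like the first go back to \cite{DS,Strawn}. We use the pairing $\tr(AB)$,
which is nondegenerate on both $\Sym(d)$ and $\Symo(d)$. Recall that two
nonorthogonal eigenvectors of a symmetric matrix have the same eigenvalue.

For any number $n$ of columns, define
\[
\Phi:\C^{d\times n}\to\C^n\oplus\bigl(\Sym(d)/\C I_d\bigr),\qquad
\Phi(W)=\bigl((w_a^Tw_a)_a,\ WW^T+\C I_d\bigr).
\]
For $n=R$, taking traces shows that $X_{d,R}$ is the fiber of $\Phi$ over
$((1,\dots,1),0)$. Call a matrix \emph{regular} if it has no zero column
and some $d$ of its columns are linearly independent and pairwise
nonorthogonal. This condition is Zariski open and survives multiplication
of the columns by nonzero scalars.

\begin{lemma}[Submersion at regular matrices]\label{lem:regular}
The differential of $\Phi$ is surjective at every regular matrix.
\end{lemma}

\begin{proof}
Every linear functional on the target has the form
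$(\nu,M)\mapsto\tr(BM)-\sum_a\lambda_a\nu_a$ with $B\in\Symo(d)$. Its value
on $D\Phi_W(\dot W)$ is $2\sum_a\dot w_a^T(Bw_a-\lambda_aw_a)$. If this
vanishes for all $\dot W$, then $Bw_a=\lambda_aw_a$ for all $a$. Thus $B$
has a basis of pairwise nonorthogonal eigenvectors, so it is scalar, and
hence zero. Since $w_a\ne0$, each $\lambda_a$ is zero too.
\end{proof}

\begin{lemma}[Kernel of the projection]\label{lem:kernel}
Suppose that $W\in X_{d,R}$ is regular and $q_a(W)\ne0$ for all $a\in S$.
Then the kernel of $D\pi_S$ on $T_WX_{d,R}$ has dimension
$|S|-\rank\{q_a(W):a\in S\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:regular}, $T_WX_{d,R}=\ker D\Phi_W$. We seek the elements
$\dot W$ of this space that are supported on the missing entries. Since
\[
q_a(W)=(J_{e_a}w_a)w_a^T+w_a(J_{e_a}w_a)^T,
\]
the vector $J_{e_a}w_a$ is nonzero. It therefore spans the solutions of
$w_a^T\dot w_a=0$ supported on $e_a$. With $\dot w_a=t_aJ_{e_a}w_a$, the
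remaining equation is $\sum_{a\in S}t_aq_a(W)\in\C I_d$. The $q_a$ have
trace zero, so this says that $(t_a)$ is a linear relation among them.
\end{proof}

\begin{lemma}[Dimensions of the local subspaces]\label{lem:dimension}
For $T\subseteq S$, the space $\sum_{a\in T}L_{e_a}$ has dimension
$\rho_d(T)$. In particular, $\dim L_e=2d-2$.
\end{lemma}

\begin{proof}
For $A,B\in\Sym(d)$ we have $\tr(B[J_e,A])=\tr([B,J_e]A)$, and $[B,J_e]$ is
symmetric. Hence $B$ annihilates $L_e$ exactly when $[B,J_e]=0$. For
$e=\{i,j\}$, comparing entries turns this into two conditions:
$B_{ii}=B_{jj}$, and rows $i$ and $j$ of $B$ vanish off the diagonal. An
element of $\Sym(d)$ annihilating the sum thus consists of one scalar for
each component of $T$ and an arbitrary symmetric block on the $d-v(T)$
other indices. The sum has dimension
$\binom{d+1}2-\binom{d-v(T)+1}2-c(T)=\rho_d(T)$.
\end{proof}

\section{Geometric realization of the Rado rank}\label{sec:realization}

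Fix a pattern $S$ and assume $R\ge4d-7$. By \ref{rado} and
Lemma~\ref{lem:dimension}, the largest rank of a family $x_a\in L_{e_a}$,
$a\in S$, is $r_d(S)$. Call $W\in\C^{d\times R}$ \emph{optimal} if the
family $(q_a(W))_{a\in S}$ attains this maximum. Like regularity,
optimality is Zariski open and survives multiplication of the columns by
nonzero scalars.

\subsection{Repeated isotropic columns}

The isotropic cone $Q=\{p\in\C^d:p^Tp=0\}$ is irreducible, because its
equation is a quadratic form of rank at least three. If $\xi_1,\dots,\xi_d$
is the standard basis and $\ii=\sqrt{-1}$, then $Q$ contains the vectors
$p=\xi_j\pm\ii\xi_\ell$ for $j\ne\ell$. For these,
\[
pp^T=E_{jj}-E_{\ell\ell}\pm\ii(E_{j\ell}+E_{\ell j}).
\]
So, as $p$ ranges over $Q$, the vectors $p$ span $\C^d$ and the matrices
$pp^T$ span $\Symo(d)$. Since $[J_e,I_d]=0$, the matrices $[J_e,pp^T]$ span
$L_e$. We will combine these facts with the following observation on
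general position.
\begin{enumerate}[label=\textup{(GP)}]
\item\label{gp} Let $f$ be a polynomial map on $Q$ whose values span an
$n$-dimensional space, and let $m\ge n$. For generic
$(p_1,\dots,p_m)\in Q^m$, any $n$ of the vectors $f(p_\ell)$ form a basis
of that space.
\end{enumerate}
Indeed, each of the finitely many determinants involved is nonzero
somewhere on the irreducible variety $Q^m$.

Put $k=d-2$ and $s=R-2k$, so that $s\ge2d-3>d$.

\begin{lemma}[Pairing]\label{lem:pairs}
After reordering the column positions together with their labels, there is
an optimal matrix with isotropic columns of the form
\begin{equation}\label{eq:paired}
W_0=[\,u_1\ u_1\ \cdots\ u_k\ u_k\ Z\,],\qquad Z=[z_1\ \cdots\ z_s].
\end{equation}
\end{lemma}

\begin{proof}
By \ref{gp}, there are $p_1,\dots,p_{2d-2}\in Q$ such that, for every pair
$e$, the matrices $[J_e,p_\ell p_\ell^T]$ form a basis of $L_e$. Take a
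family $x_a\in L_{e_a}$ of rank $r_d(S)$ and a nonzero minor of that order
in its coordinate matrix. The minor is linear in each $x_a$ that it
involves. Expanding these $x_a$ in the bases just chosen, we see that it is
nonzero for some choice $x_a=[J_{e_a},w_aw_a^T]$ with
$w_a\in\{p_1,\dots,p_{2d-2}\}$. Put $p_1$ in all remaining columns.

The resulting matrix is optimal and has at most $2d-2$ distinct columns.
Pair off equal columns for as long as possible. At most $2d-2$ columns stay
unpaired, so at least $R-(2d-2)\ge2k-1$ are paired. Hence there are at
least $k$ disjoint pairs.
\end{proof}

\subsection{Balancing by rescaling}

\begin{lemma}[Balancing]\label{lem:balance}
In Lemma~\ref{lem:pairs} one can also arrange that every $u_j$ is nonzero,
that $Z$ is regular, and that
\begin{equation}\label{eq:balance}
\sum_{j=1}^k(u_jy_j^T+y_ju_j^T)+ZZ^T=0
\end{equation}
for some vectors $y_j$ with $u_j^Ty_j=0$.
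\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pairs}, the matrix \eqref{eq:paired} is optimal for
generic $(u_1,\dots,u_k,Z)\in Q^{k+s}$. Generically, any $d$ of these $k+s$
vectors are independent, by \ref{gp}, and no two are orthogonal, since $Q$
contains the nonorthogonal vectors $\xi_1\pm\ii\xi_2$. Fix the $u_j$ of one
such tuple. The $Z\in Q^s$ that are regular and make $W_0$ optimal then
form a nonempty Zariski-open set $\mathcal U$. Consider the subspace
\[
H=\Bigl\{\sum_{j=1}^k(u_jy_j^T+y_ju_j^T):
u_j^Ty_j=0\text{ for all }j\Bigr\}\subseteq\Symo(d).
\]

We claim that $\dim\Symo(d)/H\le3$. If $B\in\Symo(d)$ annihilates $H$, then
$y^TBu_j=0$ whenever $y^Tu_j=0$, so $u_j$ is an eigenvector of $B$. The
$u_j$ are pairwise nonorthogonal, so they share an eigenvalue $\lambda$.
Thus $B$ is the trace-free part of a symmetric matrix, namely
$B-\lambda I_d$, that kills the $d-2$ independent vectors $u_j$. Such
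symmetric matrices are the quadratic forms on a two-dimensional quotient of
$\C^d$. They form a space of dimension three, which proves the claim.

Since $s>3$, \ref{gp} gives $Z\in\mathcal U$ for which each $z_bz_b^T$ is a
linear combination of the others modulo $H$. A generic combination of these
$s$ relations reads $\sum_b\gamma_bz_bz_b^T\in H$ with every
$\gamma_b\ne0$. Replacing $z_b$ by $\sqrt{\gamma_b}\,z_b$ keeps $Z$ in
$\mathcal U$ and gives $ZZ^T\in H$, which is \eqref{eq:balance}.
\end{proof}

\subsection{Deformation to a unit-norm tight frame}

\begin{theorem}[Realization]\label{thm:realization}
For $R\ge4d-7$ and every pattern $S$, the variety $X_{d,R}$ contains a
regular optimal matrix.
\end{theorem}

\begin{proof}
Reordering columns preserves $X_{d,R}$, so we may use the data $u_j,y_j,Z$
of Lemma~\ref{lem:balance}. For a small parameter $t$, consider the two
equations
\begin{equation}\label{eq:pairnorm}
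u^Tu+t^2y^Ty=0,\qquad u^Ty=t
\end{equation}
in $(u,y)\in\C^d\times\C^d$. At $t=0$ they are solved by $(u_j,y_j)$, and
their gradients $(2u_j,0)$ and $(y_j,u_j)$ there are independent. The
implicit function theorem gives solutions $(u_j(t),y_j(t))$ that tend to
$(u_j,y_j)$ as $t\to0$. Put
\[
M_t=\sum_{j=1}^k\bigl(u_j(t)y_j(t)^T+y_j(t)u_j(t)^T\bigr).
\]
By \eqref{eq:balance}, $\Phi(Z)=(0,-M_0+\C I_d)$, and $\Phi$ is a submersion
at $Z$ by Lemma~\ref{lem:regular}. Hence there are matrices $Z_t\to Z$ with
\begin{equation}\label{eq:Zt}
\Phi(Z_t)=\bigl((t,\dots,t),\,-M_t+\C I_d\bigr).
\end{equation}

For small $t>0$, let
$W_t=[\,w_1^+\ w_1^-\ \cdots\ w_k^+\ w_k^-\ \ t^{-1/2}Z_t\,]$, where
\[
w_j^+=\frac{u_j(t)+ty_j(t)}{\sqrt2\,t},\qquad
w_j^-=\ii\,\frac{u_j(t)-ty_j(t)}{\sqrt2\,t}.
\]
Equations \eqref{eq:pairnorm} give $(u\pm ty)^T(u\pm ty)=\pm2t^2$. Together
with \eqref{eq:Zt}, this shows that all columns of $W_t$ have unit norm.
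The identity
\[
(u+ty)(u+ty)^T-(u-ty)(u-ty)^T=2t\,(uy^T+yu^T)
\]
gives $W_tW_t^T=t^{-1}(M_t+Z_tZ_t^T)$, which is scalar by \eqref{eq:Zt}.
Thus $W_t\in X_{d,R}$.

After its columns are multiplied by suitable nonzero scalars, $W_t$ tends
to the regular optimal matrix $W_0$ of \eqref{eq:paired}. Both properties
are open and unaffected by such scaling, so $W_t$ has them for small $t>0$.
\end{proof}

\section{Rank stabilization and completion fibers}\label{sec:fibers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $S'\subseteq S$, the frames that are regular and optimal for $S'$
form a Zariski-open subset of $X_{d,R}$. It is nonempty by
Theorem~\ref{thm:realization}. Since $X_{d,R}$ is irreducible, the
intersection $\Omega$ of these finitely many sets is nonempty, and all the
rank formulas hold on it.

In particular, $q_a\ne0$ on $\Omega$ for each $a\in S$, because
$r_d(\{a\})=1$. By Lemma~\ref{lem:kernel}, the kernel of $D\pi_S$ has
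dimension $|S|-r_d(S)=\delta_d(S)$ throughout $\Omega$. By \ref{smooth},
this is the dimension of the generic fiber.
\end{proof}

\section{Consequences and specializations}\label{sec:consequences}

As in \cite{Li}, let $R_{\mathrm{stab}}(d)$ be the smallest length, at
least $d+2$, from which onward the generic rank formula is valid for all
patterns. The bounds in \cite[Corollary~5.7]{Li} are
$2d-1\le R_{\mathrm{stab}}(d)\le N_d$.

\begin{corollary}[Linear growth of the threshold]\label{cor:threshold}
For $d\ge4$, one has $2d-1\le R_{\mathrm{stab}}(d)\le4d-7$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives the second inequality. For the first we recall
Li's example, in which $R=2d-2$, $S=[R]$, and all $e_a$ equal one pair $e$.
Here $r_d(S)=R$. But $\sum_aq_a(W)=[J_e,WW^T]=0$ on $X_{d,R}$, so the rank
is less than $R$.
\end{proof}

We do not determine the exact value of $R_{\mathrm{stab}}(d)$.

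\begin{remark}[Fewer pairs for longer frames]
The choice $k=d-2$ serves only to reach the bound $4d-7$. The balancing
step needs just $s\ge d$ and $s>\dim\Symo(d)/H$. In the original range
$R\ge N_d$ a single pair is enough, since then $\dim H=d-1$ and
$\dim\Symo(d)/H=\binom d2<R-2$. For $R>N_d$ no pair is needed: one takes
$H=0$ and uses a linear dependence among $R$ matrices $z_bz_b^T$ in the
$N_d$-dimensional space $\Symo(d)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFR}
D.~I. Bernstein, C.~Farnsworth, and J.~I. Rodriguez,
\emph{The algebraic matroid of the finite unit norm tight frame (funtf)
variety}, J. Pure Appl. Algebra \textbf{224} (2020), 106351;
arXiv:1812.10353.

\bibitem{CMS}
J.~Cahill, D.~G. Mixon, and N.~Strawn,
\emph{Connectivity and irreducibility of algebraic varieties of finite unit
norm tight frames}, SIAM J. Appl. Algebra Geom. \textbf{1} (2017), 38--72;
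arXiv:1311.4748.

\bibitem{CK}
P.~G. Casazza and J.~Kova\v{c}evi\'c,
\emph{Equal-norm tight frames with erasures},
Adv. Comput. Math. \textbf{18} (2003), 387--430.

\bibitem{DS}
K.~Dykema and N.~Strawn,
\emph{Manifold structure of spaces of spherical tight frames},
Int. J. Pure Appl. Math. \textbf{28} (2006), 217--256; arXiv:math/0307367.

\bibitem{Hartshorne}
R.~Hartshorne, \emph{Algebraic Geometry},
Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem{Landsberg}
J.~M. Landsberg, \emph{Tensors: Geometry and Applications},
Graduate Studies in Mathematics, vol.~128, American Mathematical Society,
2012.

\bibitem{Li}
D.~Li, \emph{Rank stabilization for sparse coordinate completion of
unit-norm tight frames}, preprint (2026), arXiv:2609.33388.

\bibitem{ORS}
L.~Oeding, E.~Robeva, and B.~Sturmfels,
\emph{Decomposing tensors into frames},
Adv. in Appl. Math. \textbf{73} (2016), 125--153; arXiv:1504.08049.

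\bibitem{Perfect}
H.~Perfect, \emph{A generalization of Rado's theorem on independent
transversals}, Proc. Cambridge Philos. Soc. \textbf{66} (1969), 513--515.

\bibitem{Rado}
R.~Rado, \emph{A theorem on independence relations},
Quart. J. Math. Oxford Ser. \textbf{13} (1942), 83--89.

\bibitem{Strawn}
N.~Strawn, \emph{Finite frame varieties: nonsingular points, tangent spaces,
and explicit local parameterizations},
J. Fourier Anal. Appl. \textbf{17} (2011), 821--853.

\end{thebibliography}

\end{document}
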